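\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Et}{\widetilde{\mathcal{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Mss}{\mathfrak{M}^{\mathrm{ss}}}
\newcommand{\Mst}{\mathfrak{M}^{\mathrm{st}}}
\newcommand{\isomto}{\overset{\sim}{\to}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\KGl}{KGl}
\DeclareMathOperator{\VB}{VB}
\DeclareMathOperator{\GVB}{GVB}
\DeclareMathOperator{\GVBD}{GVBD}
\DeclareMathOperator{\TFS}{TFS}
\DeclareMathOperator{\Grass}{Grass}
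\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\diag}{diag}

\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[A Short Proof of Kausz's Theorem]
{A Short Proof of Kausz's Theorem on the Gieseker Degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of Kausz's theorem on the Gieseker
degeneration of the moduli stack of vector bundles on a curve.

Invariants of moduli spaces of bundles can often be computed by induction
on the genus. One lets the curve acquire a node, extends the moduli space
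across the singular fibre, and compares the limit with the moduli space on
the normalized curve. Vector bundles on the nodal curve do not supply
enough limits, and there are two remedies. The first admits torsion-free
sheaves, which are related to the normalized curve by Bhosle's generalized
parabolic bundles \cite{Bh}. The second keeps the sheaves locally free and
inserts chains of lines at the node. It was introduced by Gieseker
\cite{Gi} in rank two and extended by Nagaraj and Seshadri \cite{NS} to
stable bundles of any rank and coprime degree. Kausz \cite{K2} carried it
out for stacks, and he found the comparison with the normalized curve in
all ranks. It involves his compactification $\KGl_n$ of $\Gl_n$ \cite{K1}.

To state the result, let $C$ be a stable curve with regular total space
over the spectrum $B$ of a discrete valuation ring with residue field $k$.
Suppose that the generic fibre $C_1/B_1$ is smooth and that the special
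fibre $C_0$ is irreducible with a single node $p$. Let $X$ be the
normalization of $C_0$, and suppose that the two points $p_1,p_2\in X$
above $p$ are $k$-rational. Write $\VB_n$ for stacks of vector bundles of
rank $n$, and $\Pc$ for the universal bundle on $X\times\VB_n(X)$.

\begin{main}[Kausz]\leavevmode
\begin{enumerate}
\item Gieseker vector bundles of rank $n$ on $C$ form a regular algebraic
stack $\GVB_n(C/B)$, flat and locally of finite type over $B$, in which
the special fibre $\GVB_n(C_0/k)$ is a normal crossings divisor
(Theorem \ref{stack}).
\item Over $B_1$ this stack is $\VB_n(C_1/B_1)$ (Theorem \ref{stack}).
\item The normalization of $\GVB_n(C_0/k)$ is the stack
$\GVBD_n(X,p_1,p_2)$ of Gieseker vector bundle data, and it is canonically
isomorphic to the $\KGl_n$-bundle $\KGl(p_1^*\Pc,p_2^*\Pc)$ over $\VB_n(X)$
(Proposition \ref{data} and Theorem \ref{iso}).
\end{enumerate}
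\end{main}

The difficult part is (3). The only proof in arbitrary rank that we know
is the original one, which fills sections 4--9 of \cite{K2}. It compares
the two moduli problems over every base scheme. By the main theorem of
\cite{K1}, a point of $\KGl_n$ is described by a string of $2n$
``bf-morphisms''. A Gieseker vector bundle datum is taken apart by $2n$
contractions, and each contraction is matched with one bf-morphism, using
versal deformations, formal gluing and matrix calculations. Part (1) is
deduced there from the Hilbert schemes of \cite{NS}. Kiem and Li \cite{KL}
later constructed the degeneration for stable bundles by means of expanded
degenerations. Martens and Thaddeus \cite{MT} realized $\KGl_n$ as a moduli
space of framed $\mathbb{G}_m$-equivariant bundles on chains, which is a
different moduli problem. A recent account of the normalization in rank two
is given in \cite{Da}.

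We need neither bf-morphisms nor successive contractions. The normalization
and the $\KGl_n$-bundle are smooth and share the dense open substack
$\VB_n(C_0)$. It is therefore enough to compare families over a smooth base
$S$ whose general member is a vector bundle on $C_0$. On either side, such a
family is determined up to unique isomorphism by its restriction to the
complement of a subset of codimension two in $C_0\times S$. This disposes
of all questions of compatibility, and it leaves the local question of
which bundles on that complement extend. The answer is the same on both
sides:
\begin{quote}
\emph{in suitable bases the gluing matrix at the node is
$\diag(c_1,\dots,c_n)$, where $1,c_1,\dots,c_n$ are totally ordered by
divisibility.}
\end{quote}
For $\KGl_n$ this is read off from its affine charts. For Gieseker bundles,
necessity follows by pushing forward a line bundle, and sufficiency by one
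blowing up.

Several ingredients are borrowed, although we prove them here. The local
model $t_0\cdots t_r=\varpi$ is due to Gieseker and to Nagaraj and Seshadri.
Working over a stack of modifications follows \cite{KL}; see also
\cite{ACFW}. The description of the normalization by a marked node is in
\cite{K2}. That bundles on chains split is well known (see \cite{MT} and
its references), and \cite[7.6]{K2} gives a splitting in families for a
single line. The statements on direct images go back to \cite{Kn} and
\cite{NS}; for line bundles whose degrees have both signs they are due to
Esteves and Pacini \cite{EP}. The closure of a graph in a Grassmannian is
used in the properness proof of \cite{NS}, and the ideals that we blow up
give the standard family of chains. Over a discrete valuation ring, the
diagonal form is the motivating example of \cite[\S2]{K1}. What we add is
the reduction to an extension problem in codimension two, and its solution.
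No result of \cite{K2} or \cite{NS} is used in the proofs.

Section \ref{notation} lists the facts that we quote. Section \ref{gvb}
proves (1) and (2), and section \ref{gvbd} treats Gieseker vector bundle
data. Section \ref{restriction} reduces the comparison with $\KGl_n$ to the
extension problem, which is solved in section \ref{kgl}. Section \ref{tfs}
recovers the compatibility with torsion-free sheaves.

In \cite{K2} the field $k$ is algebraically closed of characteristic zero,
and the author expects these hypotheses to be unnecessary. We do not
impose them.

\section{Notation}\label{notation}

We keep the notation of the introduction. We write $B=\Spec\Lambda$, choose
a uniformizer $\varpi$, and denote by $g\geq2$ the genus of $C$. The
morphism $X\to C_0$ and its base changes are called $\nu$. Algebraic stacks
are those of \cite{LM}. For a coherent sheaf $\F$, the scheme $\Grass_n(\F)$
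parametrizes locally free quotients of rank $n$. We use the following
standard facts.

\begin{itemize}
\item \emph{Fibrewise criteria} \cite[III, 4.6.7]{EGA}. Consider a morphism
of proper schemes over a locally noetherian base. If it is a closed
immersion over a point, it is one over a neighbourhood of that point. The
same holds for isomorphisms if the source is flat.

\item \emph{Normal schemes.} Let $Z'\to Z$ be finite, and an isomorphism
over an open subset $Z^\circ$. A morphism from a normal scheme to $Z$ lifts
uniquely to $Z'$ if the preimage of $Z^\circ$ is dense.

\item \emph{Gluing and cutting} \cite[\S3]{Kn}. The singular locus of a
family of nodal curves is the subscheme defined by the first Fitting ideal
of the relative differentials. Gluing two disjoint sections of the smooth
locus produces a family of nodal curves with a section of its singular
locus. Vector bundles on it are vector bundles on the original family with
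an isomorphism between their restrictions to the two sections. Conversely,
a family can be cut along a section of its singular locus, which is then
replaced by the \'etale double cover of its branches. These operations are
mutually inverse and commute with base change.

\item \emph{Moduli of curves} (\cite{DM} and the chapter ``Moduli of
Curves'' of \cite{St}). The stack $\Mss$ of semistable curves of genus $g$
over $B$-schemes is algebraic and smooth over $B$. The stable curves form an
open Deligne--Mumford substack $\Mst$. Every semistable family has a morphism
to a stable family which contracts the unstable components of each geometric
fibre. It is unique up to unique isomorphism and defines the stabilization
$\Mss\to\Mst$. Let $W\to\Mss$ be smooth, and let $w$ be a geometric point
whose curve has the nodes $x_0,\dots,x_r$. On an \'etale neighbourhood of
$w$ there are \emph{node parameters} $t_0,\dots,t_r$: they define a smooth
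morphism to $\Aa^{r+1}_B$, the family has the \'etale local equation $uv=t_i$
at $x_i$, and its singular locus is $\coprod_i\{t_i=0\}$.

\item \emph{Moduli of bundles} \cite[4.6.2.1]{LM}. The total space of a
family of nodal curves may be an algebraic space, but \'etale locally on the
base it is a projective scheme. Vector bundles of rank $n$ on such a family
form an algebraic stack. It is smooth over the base, since obstructions lie
in $H^2$.

\item \emph{The compactification} \cite[\S4, Proposition 4.1]{K1}. The
variety $\KGl_n$ is projective and contains $\Gl_n$ as a dense open subset.
Left and right multiplication extend to it. It is covered by affine spaces,
one for each $l\in\{0,\dots,n\}$ and each pair of permutation matrices
$w,w'$. On such a chart the generic matrix is
\[
w\,u^-\diag(c_1,\dots,c_n)\,u^+w',
\]
where $u^-$ and $u^+$ are lower and upper unitriangular. The coordinates are
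the free entries of $u^\pm$ and the $n$ quotients of a term by its predecessor
in the sequence $c_1,\dots,c_l,1,c_{l+1},\dots,c_n$. For bundles $E,F$ of
rank $n$, $\KGl(E,F)\supset\Isom(E,F)$ is the associated fibre bundle
\cite[9.1]{K1}.
\end{itemize}

\section{Gieseker vector bundles}\label{gvb}

Let $R=R_1\cup\dots\cup R_r$ be a chain of projective lines over a field,
with nodes $x_i=R_i\cap R_{i+1}$ and with two distinct smooth rational points
$x_0\in R_1$, $x_r\in R_r$, called its ends. A line bundle on $R$ is
determined by its degrees on the components. Put $L_0=\Oo_R$, and for
$i\geq1$ let $L_i$ have degree one on $R_i$ and degree zero elsewhere. The
dualizing sheaf of $R$ is $\Oo(-x_0-x_r)$, so for every vector bundle $M$
\begin{equation}\label{duality}
H^0(R,M(-x_0-x_r))=H^1(R,M^\vee)^\vee .
\end{equation}

\begin{definition}\label{admissible}
A vector bundle $E$ of rank $n$ on $R$ is \emph{admissible} if
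$E|_{R_i}\cong\Oo(1)^{d_i}\oplus\Oo^{n-d_i}$ with $d_i\geq1$ for all $i$,
and $H^0(R,E(-x_0-x_r))=0$. A chain of length zero is a point, and every
bundle on it is admissible.
\end{definition}

\begin{lemma}\label{chain}
Let $M$ be a vector bundle on $R$ whose restrictions to the components other
than $R_i$ are globally generated. Then $H^0(R,M)\to H^0(R_i,M)$ is
surjective and $H^1(R,M)=H^1(R_i,M)$. In particular
$H^1(R,L_j\otimes L_i^{-1})=0$ for all $i,j\geq0$.
\end{lemma}

\begin{proof}
Starting from $R_i$, add the other components one at a time. This shows that
the kernel of $M\to M|_{R_i}$ is an iterated extension of the sheaves
$M|_{R_j}(-1)$ with $j\neq i$, and these have no $H^1$.
\end{proof}

\begin{lemma}\label{split}
For a vector bundle $E$ on $R$ the following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is admissible.
\item[(b)] $E\cong\bigoplus_{i=0}^rL_i^{\oplus d_i}$ with
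$d_1,\dots,d_r\geq1$.
\item[(c)] $E$ is globally generated, $\det E$ is ample and
$H^1(R,E^\vee)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). By Lemma \ref{chain} for $E\otimes L_i^{-1}$, the inclusion of
$\Oo(1)^{d_i}$ in $E|_{R_i}$ extends to a map $u_i:L_i^{\oplus d_i}\to E$.
We claim that $u_1+\dots+u_r$ is injective on the fibre at $x_0$. Let
$(w_1,\dots,w_r)$ be in the kernel. Extend $w_i$ to a section of
$L_i^{\oplus d_i}$ which vanishes at $x_i$, and hence on all later
components. The section $\sum u_i(w_i)$ vanishes at both ends, so it is
zero. But if $i$ were the largest index with $w_i\neq0$, its restriction to
$R_i$ would be $u_i(w_i)|_{R_i}\neq0$. This proves the claim. By Lemma
\ref{chain}, global sections generate the fibre of $E$ at $x_0$. So we can
choose $u_0:L_0^{\oplus d_0}\to E$ such that $u=u_0+\dots+u_r$ is bijective
at $x_0$. Now $\det u$ is a section of a line bundle of degree zero on every
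component. It is therefore a nonzero constant, and (b) follows.

Lemma \ref{chain} shows that (b) implies (c). Assume (c). By
\eqref{duality}, no nonzero section of $E$ vanishes at both ends. A section
of $E|_{R_i}$ vanishing at $x_{i-1}$ and $x_i$ extends by zero, so the
summands of $E|_{R_i}$ have degree at most one. The other two conditions in
(c) say that these degrees are nonnegative and not all zero. This is (a).
\end{proof}

Let $C_0^{(r)}$ be the curve obtained by attaching the ends of a chain of
length $r\geq0$ to $X$ at $p_1$ and $p_2$.

\begin{definition}\label{gieseker}
A \emph{modification} over a $B$-scheme $S$ is a proper, finitely presented
morphism $h:\Cc\to C\times_BS$, with $\Cc$ flat over $S$, each of whose
geometric fibres over $S$ is an isomorphism or a contraction
$C_0^{(r)}\to C_0$. A \emph{Gieseker vector bundle} is a modification together
with a vector bundle $\E$ of rank $n$ on $\Cc$ which is admissible on every
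fibre of $h$. These objects form the stack $\GVB_n(C/B)$.
\end{definition}

Since $p_1$ and $p_2$ are rational, Galois groups fix every node and every
component of $C_0^{(r)}$. So the fibres of $h$ are chains already over the
residue fields.

In the next two lemmas $h$ is a modification over a locally noetherian
scheme $S$, the point $s\in S$ lies over the closed point of $B$, and
$R=h^{-1}(p,s)$. Shrinking $S$ means replacing it by a neighbourhood of $s$.

\begin{lemma}\label{push}
Let $\M$ be a vector bundle on $\Cc$ with $H^1(R,\M|_R)=0$. After shrinking
$S$ the following hold.
\begin{enumerate}
\item[(a)] $H^1$ of $\M$ vanishes on every fibre of $h$. The sheaf $h_*\M$ is
flat over $S$ and commutes with base change on $S$.
\item[(b)] The map $(h_*\M)_{(p,s)}\to H^0(R,\M|_R)$ is surjective.
\item[(c)] If also $H^1(R,\M^\vee|_R)=0$, the fibres of $h_*\M$ over $S$ are
torsion-free.
\end{enumerate}
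\end{lemma}

\begin{proof}
We may assume that $\Cc$ is a scheme. The fibres of $h$ have dimension at
most one, so $R^ih_*=0$ for $i\geq2$ and $R^1h_*$ commutes with passage to
the fibres of $h$. Hence $R^1h_*\M$ vanishes above $s$, and after shrinking
$S$ it vanishes everywhere. Over an affine open subset of $C\times_BS$, the
\v{C}ech complex of $\M$ is then a finite right resolution of $h_*\M$ by
$S$-flat modules. This gives (a).

For (b) and (c), by (a) for $\M$ and $\M^\vee$ respectively, we may take $S$
to be the spectrum of a field. We may also assume $r\geq1$. A section on $R$
extends to a neighbourhood of $p_1$ and $p_2$ in $X$, which proves (b). The
torsion of $h_*\M$ consists of the sections which vanish on $X$, so it is
$H^0(R,\M|_R(-x_0-x_r))$. Thus (c) follows from \eqref{duality}.
\end{proof}

\begin{lemma}\label{embed}
Let $\E$ be a vector bundle of rank $n$ on $\Cc$ such that $\E|_R$ is
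admissible. After shrinking $S$, the map $h^*h_*\E\to\E$ is surjective and
defines a closed immersion $\Cc\to\Grass_n(h_*\E)$, and $\E$ is admissible on
all fibres of $h$.
\end{lemma}

\begin{proof}
By Lemmas \ref{chain} and \ref{split}, Lemma \ref{push} applies to $\E$ and
$\E^\vee$. Part (b) of it gives surjectivity above $s$, and hence everywhere
after shrinking. It also shows that $\Grass_n(H^0(R,\E|_R))$ is a closed
subscheme of the fibre of $\Grass_n(h_*\E)$ over $(p,s)$. By Lemma
\ref{split}(b), the map from $R$ to it is the product of the maps to
projective spaces defined by the summands $L_i$, followed by a closed
immersion. All of $L_1,\dots,L_r$ occur, and they embed $R$ in $(\Pp^1)^r$ as
a chain of coordinate lines. By the fibrewise criterion,
$\Cc\to\Grass_n(h_*\E)$ is a closed immersion after shrinking. Then $\det\E$
is ample on the fibres of $h$. Together with Lemma \ref{push}(a) for
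$\E^\vee$, this gives condition \ref{split}(c) on all of them.
\end{proof}

\begin{theorem}\label{stack}
The stack $\GVB_n(C/B)$ is algebraic and locally of finite type over $B$,
with generic fibre $\VB_n(C_1/B_1)$. A point with underlying curve
$C_0^{(r)}$ has a smooth neighbourhood on which suitable node parameters
define a smooth morphism to
\[
\Spec\Lambda[t_0,\dots,t_r]/(t_0\cdots t_r-\varpi).
\]
In particular the stack is regular and flat over $B$, and its special fibre
is a normal crossings divisor.
\end{theorem}

\begin{proof}
A semistable curve with smooth stabilization is smooth, and one with
stabilization $C_0$ is some $C_0^{(r)}$. So the modifications form the
algebraic stack $\mathfrak{C}=\Mss\times_{\Mst}B$. By Lemma \ref{embed},
$\GVB_n(C/B)$ is open in the stack of vector bundles on the universal curve
over $\mathfrak{C}$. It is therefore algebraic and smooth over
$\mathfrak{C}$. Over $B_1$ every modification is an isomorphism, which
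identifies the generic fibre. It remains to construct neighbourhoods of the
stated kind for $\mathfrak{C}$.

Fix a geometric point of $\mathfrak{C}$ with curve $C_0^{(r)}$. Choose an
\'etale neighbourhood $(V,v)$ of its image in $\Mst$, with node parameter
$t$. Choose a smooth neighbourhood $(W,w)$ of the resulting point of
$\Mss\times_{\Mst}V$, with node parameters $t_0,\dots,t_r$. On the regular
scheme $W$, the functions $t$ and $t_0\cdots t_r$ both vanish exactly where
the curve is singular. At a generic point of this locus the curve has only
one node and is therefore stable. Hence $W\to V$ is smooth there, and $t$
vanishes to order one. After multiplying $t_0$ by a unit we have
$t=t_0\cdots t_r$. We obtain a morphism
\[
\rho:W\longrightarrow V\times_{\Aa^1_B}\Aa^{r+1}_B
\]
of smooth $\Aa^{r+1}_B$-schemes, where $\Aa^{r+1}_B\to\Aa^1_B$ is the product
of the coordinates.

We claim that $\rho$ is surjective on relative tangent spaces at $w$. A
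tangent vector to $\{t=\varpi=0\}$ at $v$ gives a first order deformation of
$C_0$ with a section of its singular locus. Cut along this section and
insert a constant chain of length $r$. The result is a deformation of
$C_0^{(r)}$ which has the given stabilization and in which all nodes persist.
It lifts to a tangent vector to $W$ at $w$ on which all $t_i$ vanish. This
proves the claim, so $\rho$ is smooth near $w$.

Finally, pull $\rho$ back to $B'=B\times_{\Mst}V$, which is \'etale over $B$.
The source becomes a smooth neighbourhood of our point in $\mathfrak{C}$.
Since $C$ is regular, $t$ becomes a unit multiple of $\varpi$, and we absorb
the unit into $t_0$.
\end{proof}

\begin{remark}
Our definitions agree with those of \cite{K2}. There $h$ is required to be a
projective morphism of schemes. For Gieseker bundles this follows from Lemma
\ref{embed}, applied to the universal family. Also, in \cite[3.2]{K2} the
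vanishing of $H^0(R,E(-x_0-x_r))$ is replaced by the conditions
$V_i\cap F_{i+1}=0$ for $0<i<r$. Here $F_{i+1}$ is the fibre of
$\Oo(1)^{d_{i+1}}$ at $x_i$, that is, the space of values at $x_i$ of the
sections on $R_{i+1}$ which vanish at $x_{i+1}$. The space $V_i$ is defined
recursively. Two vectors at $x_{i-1}$ and $x_i$ are the values of a section on
$R_i$ exactly when they agree in the quotient $\Oo^{n-d_i}$, so the recursion
yields the values at $x_i$ of the sections on $R_1\cup\dots\cup R_i$ which
vanish at $x_0$. A nonzero vector in $V_i\cap F_{i+1}$ thus gives a nonzero
section vanishing at both ends. Conversely, if $R_{i+1}$ is the last
component on which such a section is nonzero, its value at $x_i$ is a nonzero
vector in $V_i\cap F_{i+1}$.
\end{remark}

\section{Gieseker vector bundle data}\label{gvbd}

From now on we work over $k$. Put $\G=\GVB_n(C_0/k)$ and $\U=\VB_n(C_0)$,
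and let $\Nc$ be the singular locus of the universal curve over $\G$. In a
chart of Theorem \ref{stack} these three stacks are
$\{t_0\cdots t_r=0\}$, the locus where exactly one $t_i$ vanishes, and
$\coprod_i\{t_i=0\}$. Hence $\Nc$ is smooth over $k$, it is the normalization
of $\G$, and it contains $\U$ as a dense open substack.

\begin{definition}
A \emph{Gieseker vector bundle datum} over $S$ consists of a proper, finitely
presented morphism $f:Y\to X\times S$ with $Y$ flat over $S$, sections
$s_1,s_2$ of $Y$ lifting $p_1,p_2$, a bundle $\Et$ of rank $n$ on $Y$, and an
isomorphism $s_1^*\Et\isomto s_2^*\Et$. Each fibre of $Y$ must be $X$ with a
chain, possibly of length zero, attached by one end at each $p_i$. The map
$f$ contracts this chain and $s_i$ is its other end. Finally, gluing $s_1$ to
$s_2$ must produce a Gieseker vector bundle. These objects form the stack
$\GVBD_n(X,p_1,p_2)$.
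\end{definition}

\begin{proposition}\label{data}
Gluing defines an isomorphism $\GVBD_n(X,p_1,p_2)\isomto\Nc$.
\end{proposition}

\begin{proof}
An $S$-point of $\Nc$ is a Gieseker vector bundle with a section of the
singular locus. Let $Y$ be the family cut along this section, and let
$D\subset Y$ be the double cover of branches. We must show that there is
exactly one lift $f:Y\to X\times S$ of $Y\to C_0\times S$, and exactly one
decomposition of $D$ into sections $s_i$ with $fs_i=p_i$.

Since $\nu$ is unramified and separated, two lifts agree on an open and
closed subscheme of $Y$. This subscheme meets every fibre, and the fibres are
connected, so the lifts are equal. By uniqueness and base change, it suffices
to construct $f$ when $S$ is smooth over $\Nc$. Then the parameters of the
remaining nodes are part of a coordinate system on $S$, so $Y$ is smooth over
$k$, and the preimage of $C_0\setminus p$ is dense in it. The lift exists
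because $Y$ is normal.

On each fibre $f$ is the evident contraction, again by uniqueness. So it
induces a map $D\to\{p_1,p_2\}\times S$ of \'etale double covers which is
bijective on geometric fibres. This is an isomorphism, and it determines
$s_1$ and $s_2$.
\end{proof}

\section{Families over a smooth base}\label{restriction}

Put $\K=\KGl(p_1^*\Pc,p_2^*\Pc)$. Like $\Nc$, this stack is smooth and has
$\U=\Isom(p_1^*\Pc,p_2^*\Pc)$ as a dense open substack.

\begin{definition}
A \emph{pair} $(S,U)$ is a smooth $k$-scheme $S$ with a dense open subset
$U$. We denote by $\G(S,U)$, $\Nc(S,U)$ and $\K(S,U)$ the groupoids of
morphisms from $S$ to the respective stack which map $U$ into $\U$. We put
\[
\Omega=(C_0\times S)\setminus\bigl(p\times(S\setminus U)\bigr),
\]
and write $\iota:\Omega\to C_0\times S$ for the inclusion.
\end{definition}

Let $\V$ be a vector bundle on $X\times S$ and let
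$\varphi:p_1^*\V\isomto p_2^*\V$ be an isomorphism over $U$. Gluing gives a
bundle $[\V,\varphi]$ on $\Omega$. The complement of $\nu^{-1}\Omega$ has
codimension at least two in the regular scheme $X\times S$, so line bundles
and sections of vector bundles extend across it. Hence every line bundle on
$\Omega$ has the form $[\V,\varphi]$, and in any rank
\begin{equation}\label{sections}
\iota_*[\V,\varphi]=
\{\,v\in\nu_*\V\ :\ v(p_2)=\varphi(v(p_1))\text{ over }U\,\}.
\end{equation}

We define two \emph{restriction functors}, with values in vector bundles on
$\Omega$. Since $\KGl_n$ is separated, an object of $\K(S,U)$ is the same as
a pair $(\V,\varphi)$ such that $\varphi$ extends to a section of
$\KGl(p_1^*\V,p_2^*\V)$ over $S$. Its restriction is $[\V,\varphi]$. For an
object $(h,\E)$ of $\G(S,U)$, the morphism $h$ is an isomorphism over
$\Omega$, and the restriction is $\E|_\Omega$.

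\begin{lemma}\label{depth}
Let $h$ be a modification over $S$ which is an isomorphism over $U$. Let $\M$
be a vector bundle on $\Cc$ such that $H^1$ of $\M$ and of $\M^\vee$ vanishes
on the fibres of $h$. Then $h_*\M=\iota_*(\M|_\Omega)$.
\end{lemma}

\begin{proof}
By Lemma \ref{push}, $\F=h_*\M$ is flat over $S$ with torsion-free fibres
$\F_s$. At a point $(p,s)$ outside $\Omega$ its depth is
$\operatorname{depth}\Oo_{S,s}+\operatorname{depth}_p\F_s\geq1+1$. Hence
$\F=\iota_*\iota^*\F$ \cite[IV, 6.3.1 and 5.10.5]{EGA}.
\end{proof}

\begin{proposition}\label{faithful}
The restriction functors on $\K(S,U)$ and $\G(S,U)$ are fully faithful.
\end{proposition}

\begin{proof}
For $\K$ this holds because an isomorphism $\V\to\V'$ over $\nu^{-1}\Omega$
extends uniquely to $X\times S$.

Let $(h,\E)$ be an object of $\G(S,U)$. Since $\Cc$ is flat over $S$, the
open subset $\Omega$ is schematically dense in it. This gives faithfulness.
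By Lemmas \ref{embed} and \ref{depth}, it also shows that $\Cc$ is the
schematic closure of $\Omega$ in $\Grass_n(\iota_*(\E|_\Omega))$ and that
$\E$ is the restriction of the universal quotient. This description is
functorial in $\E|_\Omega$, so the functor is full.
\end{proof}

\section{Gieseker vector bundles and the compactification
$\KGl_n$}\label{kgl}

\begin{theorem}\label{iso}
There is a canonical isomorphism $\K\isomto\Nc$ which is the identity on
$\U$.
\end{theorem}

The proof follows Lemma \ref{KtoG}. By Proposition \ref{faithful}, our task
is to show that the two restriction functors have locally the same image.

Let $A$ be a local domain containing $k$, with fraction field $K$. We call
elements $c_1,\dots,c_n$ of $K^\times$ \emph{comparable} if, for any two
members $c,c'$ of the list $1,c_1,\dots,c_n$, one of $c/c'$ and $c'/c$ lies
in $A$.

\begin{lemma}\label{criterion}
A matrix $\varphi\in\Gl_n(K)$ extends to an $A$-point of $\KGl_n$ if and only
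if it lies in $\Gl_n(A)\diag(c_1,\dots,c_n)\Gl_n(A)$ for some comparable
$c_1,\dots,c_n$.
\end{lemma}

\begin{proof}
An $A$-point lies in one of the charts of section \ref{notation}, and this
gives the decomposition. Conversely, by equivariance we may assume that
$\varphi=\diag(c_1,\dots,c_n)$ and, after a permutation, that each term of
$c_1,\dots,c_l,1,c_{l+1},\dots,c_n$ divides the next. Then $\varphi$ is an
$A$-point of the chart with this $l$ and with $w=w'=1$.
\end{proof}

\begin{lemma}\label{GtoK}
\'Etale locally on $S$, the restriction of an object $(h,\E)$ of $\G(S,U)$
is the restriction of an object of $\K(S,U)$.
\end{lemma}

\begin{proof}
Let $s\in S$ and $R=h^{-1}(p,s)$. If $R$ is a point, a neighbourhood of $s$
maps to $\U$ and there is nothing to prove. Otherwise pass to a connected
\'etale neighbourhood of $s$ over which $\Cc$ has sections
$\sigma_1,\dots,\sigma_r$ in its smooth locus with $\sigma_i(s)\in R_i$. The
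line bundles $\Ll_0=\Oo_\Cc$ and $\Ll_i=\Oo_\Cc(\sigma_i)$ restrict to the
$L_i$ on $R$.

By Lemma \ref{split} there is an isomorphism
$\bigoplus\Ll_i^{\oplus d_i}\to\E$ on $R$. The bundle of homomorphisms between
the two sides has no $H^1$ on $R$, by Lemma \ref{chain}. By Lemma
\ref{push}(b) and the properness of $h$, the isomorphism therefore extends to
an isomorphism on $h^{-1}Z$ for some neighbourhood $Z$ of $(p,s)$.

Write $\Ll_i|_\Omega=[\V_i,\varphi_i]$. Line bundles on a semilocal scheme are
trivial, so after shrinking $Z$ we may trivialize the $\V_i$ on $\nu^{-1}Z$.
After shrinking $S$ we have $p\times S\subset Z$, and $\varphi_i$ becomes a
unit $c_i$ on $U$, with $c_0=1$. The bundles $\bigoplus\V_i^{\oplus d_i}$ on
$\nu^{-1}Z$ and $\nu^*(\E|_\Omega)$ on $\nu^{-1}\Omega$ patch to a bundle $\V$
on $X\times S$. We have $\E|_\Omega=[\V,\varphi]$, where $\varphi$ is diagonal
with entries among the $c_i$. By Lemma \ref{criterion} it remains to prove,
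for $c=c_i/c_j$ with $0\leq i,j\leq r$, that $c$ or $c^{-1}$ lies in
$A=\Oo_{S,s}$.

Let $\M=\Ll_i\otimes\Ll_j^{-1}$. By Lemma \ref{chain}, neither $\M$ nor
$\M^{-1}$ has $H^1$ on $R$, so Lemmas \ref{push} and \ref{depth} apply near
$s$. With \eqref{sections} they give an exact sequence of stalks at $(p,s)$,
\[
0\longrightarrow h_*\M\longrightarrow\nu_*\Oo_{X\times S}
\xrightarrow{\ v\,\mapsto\,v(p_2)-c\,v(p_1)\ }A+Ac\longrightarrow0 .
\]
On the fibre over $s$ the first map is still injective, because it is an
isomorphism away from $p$ and its source is torsion-free. The middle term is
flat over $A$, so $\Tor_1^A(A+Ac,\kappa(s))=0$. Thus the fractional ideal
$A+Ac$ is free, necessarily of rank one. By Nakayama's lemma it is generated
by $1$ or by $c$, which is what we had to show.
\end{proof}

\begin{construction}\label{blowup}
Let $(\V,\varphi)$ be an object of $\K(S,U)$ and let $s\in S$. We shrink $S$
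freely, and assume that $S=\Spec A$ is affine and connected. By Lemma
\ref{criterion} there are bases $(e_m)$ of $\V$ near $p_1\times S$ and
$(e'_m)$ near $p_2\times S$ such that $\varphi(e_m)=c_me'_m$, where the $c_m$
are comparable over $\Oo_{S,s}$. Rescale the $e'_m$ so that any two of
$1,c_1,\dots,c_n$ which differ by a unit at $s$ are equal. Write
\[
c_m=b_m/a_m,\qquad a_m,b_m\in A,\qquad a_m=1\ \text{ or }\ b_m=1 .
\]
The $a_m$ and $b_m$ are units on $U$.

Let $z,z'$ be local parameters of $X$ at $p_1,p_2$. Let
$I_m\subset\Oo_{X\times S}$ be the ideal which is $(z,a_m)$ near
$p_1\times S$, is $(z',b_m)$ near $p_2\times S$, and is trivial elsewhere.
Let $f:Y\to X\times S$ be the blowing up of the product of the distinct
$I_m$. Define a locally free subsheaf $\Et\subset f^*\V$ to be
\[
\bigoplus_mI_m\Oo_Y\,e_m\ \text{ near }f^{-1}(p_1\times S),\qquad
\bigoplus_mI_m\Oo_Y\,e'_m\ \text{ near }f^{-1}(p_2\times S),
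\]
and to be $f^*\V$ elsewhere. Let $s_i$ be the strict transform of
$p_i\times S$.
\end{construction}

\begin{lemma}\label{KtoG}
The map $\varphi$ extends to an isomorphism $s_1^*\Et\isomto s_2^*\Et$. Near
$s$, gluing along it gives an object of $\G(S,U)$ whose restriction is
$[\V,\varphi]$.
\end{lemma}

\begin{proof}
We describe $Y$ above $p_1$; the description above $p_2$ is the same. Let
$1=\alpha_0,\alpha_1,\dots,\alpha_l$ be the distinct elements among
$1,a_1,\dots,a_n$, ordered so that $\tau_i=\alpha_{i+1}/\alpha_i$ lies in $A$.
Every $\tau_i$ vanishes at $s$. Since $z$ is an \'etale coordinate, we may
compute the blowing up on $\Spec A[z]$. The ideal
$\prod_{i=1}^l(z,\alpha_i)$ is generated by the elements
$\alpha_1\cdots\alpha_iz^{l-i}$ with $0\leq i\leq l$. The corresponding charts
have the coordinate rings
\[
A[z/\alpha_i,\ \alpha_{i+1}/z]\cong A[u,v]/(uv-\tau_i)\quad(0\leq i<l),
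\qquad A[z/\alpha_l].
\]
So $Y$ is flat over $S$, and each fibre has a chain at $p_1$ with one line
for every $\tau_i$ that vanishes. The section $s_1$ is $\{z/\alpha_l=0\}$, and
it is the far end of this chain.

Along $s_1$ the ideal $I_m\Oo_Y$ is generated by $a_m$. Thus $s_1^*\Et$ has
the basis $(a_me_m)$, and likewise $s_2^*\Et$ has the basis $(b_me'_m)$. The
map $\varphi$ carries the first basis to the second. Gluing gives a
modification $h:\Cc\to C_0\times S$ and a vector bundle $\E$ on $\Cc$. The
$I_m$ are trivial on $\nu^{-1}\Omega$, so $h$ is an isomorphism over $\Omega$
and $\E|_\Omega=[\V,\varphi]$.

Above $s$ the chain at $p_1$ has $l$ lines. The sheaf $(z,\alpha_i)\Oo_Y$ is
the pull-back of $\Oo(1)$ under $[z:\alpha_i]$. For $i\geq1$ this map is an
isomorphism on the $i$-th line and constant on the others, and for $i=0$ it
is constant on the chain. Now the gluing is diagonal, and for each $m$ one of
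$a_m,b_m$ is $1$. Hence on $R=h^{-1}(p,s)$ the bundle $\E$ is a direct sum of
bundles $L_i$, in which every $L_i$ with $i\geq1$ occurs. By Lemmas
\ref{split} and \ref{embed}, $(h,\E)$ is a Gieseker vector bundle near $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Extend the definitions of section \ref{restriction} to pairs $(S,U)$ in which
$S$ is a smooth algebraic stack. A morphism $(S',U')\to(S,U)$ is a morphism
$S'\to S$ which maps $U'$ into $U$. The restriction functors commute with
pull-back along such morphisms, and their sources and targets satisfy smooth
descent in $S$. So by Proposition \ref{faithful} they are fully faithful for
all pairs, and a bundle on $\Omega$ which lies locally in one of the essential
images lies in it globally. By Lemmas \ref{GtoK} and \ref{KtoG} the two
essential images coincide. We obtain equivalences
\[
\K(S,U)\simeq\G(S,U)\simeq\Nc(S,U),
\]
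natural in $(S,U)$. The second one holds because $S$ is normal and
$\Nc\to\G$ is finite and an isomorphism over $\U$. But $(\K,\U)$ and
$(\Nc,\U)$ are themselves pairs, and we have just shown that they represent
the same functor on pairs. By Yoneda's lemma they are isomorphic. Taking $S=U$
shows that the isomorphism is the identity on $\U$.
\end{proof}

\begin{remark}
By Proposition \ref{faithful}, the resulting morphism $\K\to\G$ is the only
one whose Gieseker bundle restricts to $[\Pc,\varphi]$ on $\Omega$, where
$\varphi$ is the tautological isomorphism over $\U$. The morphism of
\cite[9.6]{K2} has this property, since over $\Omega$ it changes neither the
curve nor the bundle and glues by $\varphi$. So our isomorphism is the one
constructed by Kausz.
\end{remark}

\section{Comparison with torsion-free sheaves}\label{tfs}

Let $\TFS_n(C_0)$ be the stack of torsion-free sheaves of rank $n$ on $C_0$.
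By Lemma \ref{push}, $(h,\E)\mapsto h_*\E$ defines a morphism
$\G\to\TFS_n(C_0)$. A second morphism
$\Grass_n(p_1^*\Pc\oplus p_2^*\Pc)\to\TFS_n(C_0)$ sends a bundle $\V$ with a
quotient $Q$ of $p_1^*\V\oplus p_2^*\V$ to $\ker(\nu_*\V\to p_*Q)$. The
following is \cite[10.1]{K2}.

\begin{proposition}
The map which sends $\varphi$ to the quotient by its graph extends to a
morphism $\K\to\Grass_n(p_1^*\Pc\oplus p_2^*\Pc)$, and the two resulting
morphisms $\K\to\TFS_n(C_0)$ are canonically isomorphic.
\end{proposition}

\begin{proof}
Apply Construction \ref{blowup} to a smooth chart $S$ of $\K$. The vectors
$(a_me_m,b_me'_m)$ span a subbundle of $p_1^*\V\oplus p_2^*\V$, and it is the
unique one which extends the graph of $\varphi$. Let $Q$ be the quotient. A
section of $Q$ vanishes if it vanishes over $U$, so Lemma \ref{depth} and
\eqref{sections} give
\[
h_*\E=\iota_*[\V,\varphi]=\ker(\nu_*\V\to p_*Q).
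\]
These identifications do not depend on the bases, so they descend to $\K$.
\end{proof}

\end{document}
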